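# Sharper FDR bounds for step-up and step-down tests with heterogeneous nulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider independent p-values whose null distribution functions sum to at most $\alpha k$ at the $k$-th critical value. We prove that the step-up procedure has false discovery rate (FDR) at most $1.6\alpha$, and that no constant below $1.3057$ is possible. The best previous constants were $1.93$ and $7/6$. For the step-down procedure we prove the bound $\alpha+\alpha^2$, which is sharp up to $2\alpha^3$. Under the global null, the worst-case step-up FDR is $\alpha+\alpha^2/2+O(\alpha^3)$. We also prove a family of adaptive bounds whose infimum is never larger than the bound of Döhler, Durand and Roquain, and can be smaller by an unbounded factor.

## 1. Setting and results

Let $p_1,\dots,p_m\in[0,1]$, and let $\mathcal H_0\subset[m]=\{1,\dots,m\}$ index the true nulls. Throughout, the null p-values are mutually independent and independent of the vector of non-null p-values. We are given nondecreasing functions $F_i:[0,1]\to[0,1]$ with $P(p_i\le t)\le F_i(t)$ for $i\in\mathcal H_0$.

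Fix critical values $\tau_1\le\dots\le\tau_m$. Put $\tau_{m+1}=\tau_m$ and $n(k)=\#\{i:p_i\le\tau_k\}$. The step-up (SU) and step-down (SD) procedures use, respectively,
$$R=\max\{k\le m:n(k)\ge k\},\qquad R=\max\{k\le m:n(l)\ge l\text{ for all }l\le k\},$$
with $\max\emptyset=0$. If $R\ge1$, they reject the $R$ hypotheses with $p_i\le\tau_R$. With $V$ the number of rejected true nulls, $\mathrm{FDR}=E[V/(R\vee1)]$.

### Previous results

Write $x_{ik}=F_i(\tau_k)/k$. Let $f_{ik}=F_i(\tau_m)$ for SU and $f_{ik}=F_i(\tau_k)$ for SD. The main theorem of Döhler, Durand and Roquain [3] states that $\mathrm{FDR}\le\min(D_1,D_2)$, where
$$D_1=\sum_{i=1}^m\max_{k\le m}x_{ik},\qquad D_2=\max_{k\le m}\ \max_{|A|=m-k+1}\ \sum_{i\in A}\frac{x_{ik}}{1-f_{ik}}.$$

The natural calibration of the critical values is
$$\sum_{i\in\mathcal H_0}P(p_i\le\tau_k)\le\alpha k\quad\text{for all }k\in[m].\tag{C}$$
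Condition (C) always holds with $\alpha=\bar\alpha:=\max_k\sum_i x_{ik}$. It holds at the nominal level for Heyse's discrete procedure [5]. It also holds for the Benjamini–Hochberg values $\tau_k=\alpha k/m$ applied to *compound p-values* [1], which are defined by $\sum_{i\in\mathcal H_0}P(p_i\le t)\le mt$ for all $t$. For $\alpha<1$, every instance of (C) reduces to this last one by a monotone relabelling of the p-values.

The bound of [3] gives no universal multiple of $\bar\alpha$: $D_1$ can be of order $\bar\alpha\log m$ while $D_2$ is vacuous. Barber and Samworth [2] obtained the first universal constant for SU under independence, together with lower bounds. Their results are still the ones quoted in the recent work [9]. The table compares them with ours.

| Worst-case FDR under (C) | Barber–Samworth [2] | This paper |
|---|---|---|
| SU, upper bound | $1.93\alpha$ | $1.6\alpha$ |
| SU, lower bound | $7\alpha/6$ | $1.3057\alpha$ |
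| SU, global null | between $\alpha+\alpha^2/4$ and $\alpha+2\alpha^2$ | $\alpha+\alpha^2/2+O(\alpha^3)$ |
| SD | — | $\alpha+\alpha^2-O(\alpha^3)$ |

I know of no earlier universal bound for SD under (C).

### New results

Let $T(z)=\sum_{k\ge1}k^{k-1}z^k/k!$ be the tree function, so that $Te^{-T}=z$ for $0\le z\le1/e$. We use $0^0=1$.

**Theorem 1 (universal bounds).** Assume (C).

(a) $\mathrm{FDR}(\mathrm{SU})\le1.6\,\alpha$.

(b) $\mathrm{FDR}(\mathrm{SD})\le\alpha+\alpha^2$.

(c) If $\mathcal H_0=[m]$ and $\alpha\le1/e$, then
$$\mathrm{FDR}(\mathrm{SU})\le\sum_{k\ge1}\frac{(k-1)^{k-1}}{k!}\alpha^k=1-e^{-T(\alpha)}=\alpha+\frac{\alpha^2}2+O(\alpha^3).$$

**Theorem 2 (lower bounds).** Let $0<\alpha<1$ and $\tau_k=\alpha k/m$. Take suprema over $m$ and over independent compound p-values.

(a) If $1/(2\alpha)$ is an integer, then $\sup\mathrm{FDR}(\mathrm{SU})\ge\frac{14}{27}(7-e^{3/2})\,\alpha>1.3057\,\alpha$.

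(b) $\sup\mathrm{FDR}(\mathrm{SD})\ge\alpha+\alpha^2-2\alpha^3$.

(c) Under the global null,
$$\sup\mathrm{FDR}(\mathrm{SU})\ge\alpha+(1-\alpha)\big(1-(1+\alpha)e^{-\alpha}\big)=\alpha+\frac{\alpha^2}2-O(\alpha^3).$$

The integrality condition in (a) is the same as in the $7/6$ example of [2].

**Theorem 3 (adaptive bounds).** For $\lambda\in[0,\infty)^m$ and $k\le m$, put
$$u_{ik}=x_{ik}+\frac{f_{ik}}{1-f_{ik}}(x_{ik}-\lambda_i)^+,$$
with $1/0=\infty$ and $\infty\cdot0=0$. Then, for both SU and SD,
$$\mathrm{FDR}\le B(\lambda):=\max_{1\le k\le m+1}\ \max_{|A|=m-k+1}\Big(\sum_{i\in A}u_{ik}+\sum_{i\notin A}\lambda_i\Big).$$

The choice $\lambda=0$ gives $D_2$, and the choice $\lambda_i=\max_kx_{ik}$ gives $D_1$. The theorem of [3] therefore improves to
$$\mathrm{FDR}(\mathrm{SU})\le\min\Big\{\inf_\lambda B(\lambda),\ 1.6\bar\alpha\Big\},\qquad \mathrm{FDR}(\mathrm{SD})\le\min\Big\{\inf_\lambda B(\lambda),\ \bar\alpha+\bar\alpha^2\Big\}.$$

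The gain can be unbounded even for super-uniform p-values. Take $\varepsilon=1/(m+1)$, $\tau_k=k\varepsilon$ and $F_1(t)=t$. For $i\ge2$ and $t<1$, take $F_i(t)=\varepsilon\mathbf 1\{t\ge i\varepsilon\}$. For both procedures, $D_2\ge1$ and $D_1=\varepsilon\sum_{i\le m}1/i\sim(\log m)/m$. In contrast, $B(\varepsilon,0,\dots,0)\le\varepsilon+\varepsilon/(1-\varepsilon)\le2/m$.

By Theorem 1(b), stepping down with Heyse's critical values at level $0.0477$ controls the FDR at $0.05$, whatever the $F_i$. The exact step-up constant remains open; we show that it lies in $[1.3057,\,1.6]$.

## 2. Proof of Theorem 1(a)

The outline follows [2]: condition on the non-nulls, then induct on the number of false rejections using a Poisson comparison. Our gain comes from three ingredients: a monotonicity bound conditional on $\{V\le j\}$ (Lemma 4), a joint treatment of the first two steps (Lemma 5), and a Poisson bound for conditional point probabilities (Lemma 6).

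### 2.1 Reduction

Condition on the non-null p-values, and let $M(k)$ count those that are at most $\tau_k$. Let $m_0=|\mathcal H_0|$, which we may assume positive. For $j\in[m_0]$, put
$$k_j=\max\{k\le m:M(k)+j\ge k\}.\tag{1}$$
This sequence is nondecreasing. For $i\in\mathcal H_0$, let $X_i=\min\{j\in[m_0]:p_i\le\tau_{k_j}\}$, with $\min\emptyset=\infty$. The $X_i$ are independent. For all $j\ge1$, define
$$S_j=\{i:X_i\le j\},\qquad N_j=|S_j|,\qquad t_j=EN_j.$$
By (C), $t_j\le\alpha k_j$ for $j\le m_0$.

If $N_j\ge j$, then $n(k_j)\ge k_j$, so $R\ge k_j$ and $V\ge N_j\ge j$. Conversely, if $V\ge1$, then $M(R)+V=R$, so $k_V\ge R$ and $N_V\ge V$. Hence
$$V=\max\{j:N_j\ge j\},\qquad R=k_V\ \text{ on }\{V\ge1\}.\tag{2}$$

Put
$$Q_j=P(V\le j),\qquad A_j=\sum_{l=1}^j\frac l{t_l}P(V=l),$$
omitting terms with $t_l=0$. By (2), the conditional FDR is at most $\alpha A_{m_0}$. It suffices to prove that $A_j\le1.6\,Q_j$ for all $j\ge2$.

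### 2.2 Conditioning on $\{V\le j\}$

Fix $j$. Write $q_i=P(X_i\le j)$, $\nu(S)=P(S_j=S)$ and $\mu(S)=P(S_j=S,\,V\le j)$. On $\{V\le j\}$ we have $N_j\le N_{j+1}\le j$, and $N_j=j$ exactly when $V=j$.

**Lemma 4.**

(i) $(1-q_i)\mu(S\cup\{i\})\le q_i\mu(S)$ for $i\notin S$.

(ii) $P(I\subset S_j,\,V\le j)\le Q_j\prod_{i\in I}q_i$ for every $I\subset\mathcal H_0$.

(iii) $P(V=j)\,P(N_j\le j)\le Q_j\,P(N_j=j)$.

Part (iii) is an instance of Efron's monotonicity theorem [4]. We give a direct proof.

*Proof.* Let the $Y_i$ be independent, each with the law of $X_i$ given $X_i>j$ (take $Y_i=\infty$ if $q_i=1$). Then $\mu(S)=\nu(S)w(S)$, where
$$w(S)=P\big(|S|+\#\{i\notin S:Y_i\le k\}<k\text{ for all }k>j\big).$$
The function $w$ is nonincreasing under inclusion. Since $(1-q_i)\nu(S\cup\{i\})=q_i\nu(S)$, part (i) follows.

Rewrite (i) as $\mu(S\cup\{i\})\le q_i[\mu(S)+\mu(S\cup\{i\})]$. For $i\in I$, sum over the sets $S$ that contain $I\setminus\{i\}$ but not $i$. Induction on $|I|$ gives (ii).

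For (iii), fix $r\le j$. Group the pairs $(S,S')$ with $|S|=j$ and $|S'|=r$ according to $I=S\cap S'$ and $D=S\triangle S'$. The product $\nu(S)\nu(S')$ is constant on each group.

For a uniformly chosen pair in a group, $S\setminus I$ and $S'\setminus I$ are uniform subsets of $D$, of sizes $j-|I|\ge r-|I|$. These two laws can be coupled by inclusion. So the group average of $w(S)$ is at most that of $w(S')$, and therefore
$$P(V=j)\,P(N_j=r)\le P(N_j=j)\,P(N_j=r,\,V\le j).$$
Sum over $r\le j$. ∎

### 2.3 The first two steps

**Lemma 5.** $A_2\le(4-2\sqrt2)\,Q_2\le1.172\,Q_2$.

*Proof.* Let $C_i$ be the event that $\#\{l\ne i:X_l\le k\}\le k-2$ for all $k\ge2$. It is independent of $X_i$, and $\{V=1\}=\bigcup_i(\{X_i=1\}\cap C_i)$. Hence $A_1\le\max_iP(C_i)$. Label a maximizing index as $1$.

Use the notation of §2.2 with $j=2$. Since $C_1\subset\{S_2\subset\{1\},\,V\le2\}$,
$$A_1\le\mu(\emptyset)+\mu(\{1\}).$$
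Put $a=q_1$, $u=\sum_{i\ne1}q_i$ and $t=t_2=a+u$. We may assume $t>0$. Define
$$x=\sum_{i\ne1}\mu(\{i\}),\qquad y=\sum_{i\ne1}\mu(\{1,i\}),\qquad z=\sum_{|S|=2,\ 1\notin S}\mu(S).$$
Then $Q_2=\mu(\emptyset)+\mu(\{1\})+x+y+z$ and $P(V=2)=y+z$, so
$$t(A_2-Q_2)\le(2-t)(y+z)-tx.$$

Lemma 4(i) gives $(1-a)y\le ax$. Applying it to both elements of each pair in $z$ gives
$$(2-u)z\le\sum_{\{i,l\}\not\ni1}(2-q_i-q_l)\,\mu(\{i,l\})\le ux.$$
Lemma 4(ii) gives $y\le auQ_2$. Combining these,
$$t(A_2-Q_2)\le(2-a-u)y-ax\le(1-u)y\le au(1-u)^+Q_2.$$
Finally, $a/t\le1/(1+u)$ and $\max_{u\ge0}u(1-u)/(1+u)=3-2\sqrt2$. ∎

### 2.4 A Poisson comparison

Write $\pi_t(j)=e^{-t}t^j/j!$, $e_j(t)=\sum_{r=0}^jt^r/r!$ and $s_j=j-\sqrt j$.

We use two results of Hoeffding [6, Corollary 2.1 and Theorem 5]. They concern a sum $N$ of $n$ independent Bernoulli variables with fixed mean $t$.

- **(H1)** For any function $g$, the maximum of $Eg(N)$ is attained when all success probabilities outside $\{0,1\}$ are equal.
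- **(H2)** For an integer $j\ge t$, $P(N\le j)\ge P(\mathrm{Bin}(n,t/n)\le j)$.

Adding variables with success probability zero and letting $n\to\infty$ in (H2) gives $P(N\le j)\ge e^{-t}e_j(t)$.

**Lemma 6.** Let $N$ be a finite sum of independent Bernoulli variables with mean $t$. If $j\ge2$ and $P(N=j)>0$, then
$$\frac{P(N=j)}{P(N\le j)}\le\frac{t^j}{j!\,e_j(t\wedge s_j)}.$$

*Proof.* **Case $t\le s_j$.** By (H2), it suffices to show that $P(N=j)\le\pi_t(j)$. By (H1), we may take $N=h+\mathrm{Bin}(n,u/n)$, where $h\ge0$ is an integer and $u=t-h$. Put $l=j-h$ and $d=l-u=j-t\ge\sqrt j$. The probability vanishes unless $0<u<l\le n$, so assume this.

Let $\varphi(x)=-\log(1-x/n)$. Direct integration gives
$$\log\frac{\pi_u(l)}{P(\mathrm{Bin}(n,u/n)=l)}=\int_0^l\big[\varphi(\lfloor x\rfloor)-\varphi(x\wedge u)\big]\,dx.$$
For each $x$, either $\lfloor x\rfloor\le x\wedge u\le u$ or $\lfloor x\rfloor>u=x\wedge u$. In both cases, convexity bounds the integrand below by $\varphi'(u)(\lfloor x\rfloor-x\wedge u)$. This integrates to $\varphi'(u)(d^2-l)/2\ge0$. Thus $P(N=j)\le\pi_u(l)$.

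Next we show that $\pi_u(l)\le\pi_{u+1}(l+1)$ whenever $l-u=d$ and $l+1\le d^2$. Put $v=u+1$ and $L=l+1=v+d$. The inequalities $2y/(2+y)\le\log(1+y)\le y/\sqrt{1+y}$, valid for $y\ge0$, give
$$\log\frac{\pi_{u+1}(l+1)}{\pi_u(l)}=l\log\Big(1+\frac1u\Big)-1-\log\frac Lv\ \ge\ \frac{d-1/2}{v}-\frac d{\sqrt{vL}}.$$
The right side is nonnegative, because $(1-\frac1{2d})^2\ge1-\frac1d\ge1-\frac dL=\frac vL$. Since $j\le d^2$, we can apply this step $h$ times, which gives $\pi_u(l)\le\pi_t(j)$.

**Case $t>s_j$.** Multiply all success probabilities by $\theta\in(0,1]$, and let $P_\theta(r)$ be the resulting mass function. Differentiating the generating function gives
$$\theta\,\partial_\theta P_\theta(r)=rP_\theta(r)-(r+1)P_\theta(r+1).$$
So the ratio $\rho(\theta)=P_\theta(j)/\sum_{r\le j}P_\theta(r)$ satisfies
$$\theta\,\partial_\theta\log\rho=j-(j+1)P_\theta(j+1)\Big(\frac1{P_\theta(j)}-\frac1{\sum_{r\le j}P_\theta(r)}\Big)\le j.$$
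Hence $\rho(1)\le\theta^{-j}\rho(\theta)$. Take $\theta=s_j/t$ and apply the first case. ∎

### 2.5 The recursion

Suppose $A_{j-1}\le cQ_{j-1}$ with $c\ge1$. Then $A_j\le cQ_j+(j/t_j-c)P(V=j)$. Lemmas 4(iii) and 6 give
$$A_j\le\big(c+\delta_j(c)\big)Q_j,\qquad \delta_j(c):=\sup_{t>0}\frac{t^{j-1}(j-ct)}{j!\,e_j(t\wedge s_j)}.\tag{3}$$
The function $\delta_j$ is positive and nonincreasing. Define
$$H(t)=\frac{t^{j-1}(j-ct)}{j!\,e_j(t)},\qquad \Psi(t)=\frac{(c+1)j}t-\frac{j(j-1)}{t^2}-c,\qquad \Gamma=\frac{((j-1)/c)^{j-1}}{j!\,e_j(s_j)}.$$
The numerator in (3) increases up to $t=(j-1)/c$ and then decreases. Hence $\delta_j(c)\le\max(\sup H,\Gamma)$. The term $\Gamma$ can be omitted when $(j-1)/c\le s_j$, that is, when $c\ge1+j^{-1/2}$.

A single evaluation bounds $\sup H$:
$$0<\xi\le(j-1)/c\ \text{ and }\ H(\xi)\le\Psi(\xi)\quad\Longrightarrow\quad\sup H\le\Psi(\xi).\tag{4}$$
To see this, note that on $(0,j/c)$ the function $\log H$ is strictly concave in $\log t$, and
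$$(\log H)'(t)=\frac{t\,(H(t)-\Psi(t))}{j-ct}.$$
So the maximizer $t^*$ satisfies $t^*\le\xi$ and $H(t^*)=\Psi(t^*)$. Also $\Psi$ increases on $(0,2(j-1)/(c+1)]$, an interval that contains $\xi$. This proves (4).

**Steps $3\le j\le10$.** Start from $c_2=1.172$, and use $c=c_{j-1}$ in row $j$. The values of $\xi$ and $c_j$ are exact. The other entries evaluate the formulas above, rounded to four decimals.

| $j$ | $\xi$ | $H(\xi)$ | $\Psi(\xi)$ | $\Gamma$ | $c_j$ |
|---|---|---|---|---|---|
| 3 | 1.220 | 0.1192 | 0.1378 | 0.1423 | 1.315 |
| 4 | 1.758 | 0.0682 | 0.0696 | 0.0707 | 1.386 |
| 5 | 2.324 | 0.0437 | 0.0444 | 0.0389 | 1.431 |
| 6 | 2.899 | 0.0299 | 0.0307 | not needed | 1.462 |
| 7 | 3.479 | 0.0213 | 0.0216 | not needed | 1.484 |
| 8 | 4.066 | 0.0157 | 0.0161 | not needed | 1.501 |
| 9 | 4.657 | 0.0119 | 0.0125 | not needed | 1.514 |
| 10 | 5.251 | 0.0092 | 0.0096 | not needed | 1.524 |

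In each row, (4) applies and yields $\delta_j(c_{j-1})\le c_j-c_{j-1}$. By Lemma 5 and (3), $A_j\le c_jQ_j$ for $2\le j\le10$.

**Steps $j\ge11$.** Since $\delta_j$ is nonincreasing, it suffices to bound it at $c=1.52$. Put
$$b=0.0766<1/c-1+\log c,\qquad \kappa=j(1-1/c)\ge0.342j>3.75.$$
For $t=(j/c)e^{-y}$ with $y\ge0$, Stirling's bound and $e^{-y}\ge1-y$ give
$$\pi_t(j)\le(2\pi j)^{-1/2}e^{-bj-\kappa y}.$$
In particular,
$$P(\mathrm{Poi}(t)>j)\le\frac{\pi_t(j)}{c-1}\le\frac{e^{-11b}}{0.52\sqrt{22\pi}}<0.1.$$
Also $\sup_y(e^y-1)e^{-\kappa y}=\kappa^{-1}(1-1/\kappa)^{\kappa-1}\le0.43/\kappa$, because $(1-1/\kappa)^{\kappa-1}$ decreases in $\kappa$.

Since $H(t)=c(e^y-1)\pi_t(j)/P(\mathrm{Poi}(t)\le j)$, we obtain
$$\delta_j(1.52)\le\frac{1.52\cdot0.43}{0.9\cdot0.342\sqrt{2\pi}}\,j^{-3/2}e^{-bj}\le0.85\,j^{-3/2}e^{-bj}\le\frac{16.5}{j^3}.$$
The last step uses $j^{3/2}e^{-bj}\le(3/(2eb))^{3/2}<19.4$.

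Finally, $\sum_{j\ge11}j^{-3}\le\sum_{j\ge11}(j^3-j)^{-1}=1/220$. So for every $j\ge2$,
$$A_j\le(1.524+0.075)\,Q_j\le1.6\,Q_j.$$
This proves Theorem 1(a). ∎

## 3. Proof of Theorem 1(b)

We use the standard leave-one-out description of SD, as in [3]. Let $n_i(k)=\#\{l\ne i:p_l\le\tau_k\}$. With $k$ ranging over $[m+1]$, define
$$K_i=\min\{k:n_i(k)<k\},\qquad L_i=\min\{k:n_i(k)+1<k\}-1.$$
Both depend only on $p_{-i}=(p_l)_{l\ne i}$. We have $1\le K_i\le L_i\le m$, because $n_i(k)\ge k-1$ for $k\le K_i$. There are two cases.

- If $p_i>\tau_{K_i}$, then $n=n_i$ on $[K_i]$. So $R+1=K_i$ and $i$ is not rejected.
- If $p_i\le\tau_{K_i}$, then $n(k)\ge k$ for $k<K_i$, and $n(k)=n_i(k)+1$ for $k\ge K_i$. So $R=L_i$ and $i$ is rejected.

For $i\in\mathcal H_0$, put $G_i(k)=P(p_i\le\tau_k)$ and $\eta_i=G_i(K_i)/L_i$. By independence,
$$\mathrm{FDR}=\sum_{i\in\mathcal H_0}E\eta_i.\tag{5}$$

If $i$ is not rejected, then $\eta_i\le G_i(R+1)/(R+1)$. If $i$ is rejected, then $K_i\le R$ and $\eta_i=G_i(K_i)/(R+1)+\eta_i/(L_i+1)$. In both cases,
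$$\eta_i\le\frac{G_i(R+1)}{R+1}+\frac{\eta_i}{L_i+1}\mathbf 1\{p_i\le\tau_{K_i}\}.$$
By (C), the first terms sum over $\mathcal H_0$ to at most $\alpha$. Given $p_{-i}$, the indicator has mean
$$G_i(K_i)\le\min(1,\alpha L_i)\le\frac{\alpha(L_i+1)}{1+\alpha}.$$
Summing and taking expectations gives $\mathrm{FDR}\le\alpha+\frac\alpha{1+\alpha}\mathrm{FDR}$. Hence $\mathrm{FDR}\le\alpha(1+\alpha)$. ∎

## 4. Proof of Theorem 1(c)

Here $\mathrm{FDR}=P(R\ge1)$, and we may assume $\alpha>0$. Let $X_i=\min\{k\le m:p_i\le\tau_k\}$ and $\Lambda_k=\sum_iP(X_i\le k)\le\alpha k$.

Independently for each $i$, given $X_i=k$, draw $U_i$ uniformly on $(\Lambda_{k-1},\Lambda_k]$ and put $Y_i=\lceil U_i/\alpha\rceil$. Put $U_i=Y_i=\infty$ if $X_i=\infty$. On $(0,\infty)$, the laws of the $U_i$ sum to Lebesgue measure restricted to $(0,\Lambda_m]$. So the $Y_i$ are independent and satisfy
$$Y_i\le X_i,\qquad \sum_iP(Y_i=l)\le\alpha\quad\text{for every integer }l.$$

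If $R\ge1$, there is a least $k\ge1$ with $\#\{i:Y_i\le k\}\ge k$. Any $k$ of these $Y_i$, in any order, form an element of
$$\mathcal P_k=\big\{y\in[k]^k:\#\{r:y_r\le l\}<l\text{ for }1\le l<k\big\}.$$
The reflection $y_r\mapsto k+1-y_r$ identifies $\mathcal P_k$ with the prime parking functions of length $k$. There are $(k-1)^{k-1}$ of these, by a result of Gessel [7, Exercise 5.49].

By independence, the expected number of $k$-element index sets whose values form an element of $\mathcal P_k$ is at most $|\mathcal P_k|\alpha^k/k!$. Summing over $k$ gives the series, and Lagrange inversion gives its closed form. ∎

This bound is below $\alpha+2\alpha^2$ on all of $(0,1/e]$. Indeed, $(1-e^{-T(\alpha)}-\alpha)/\alpha^2$ increases to $e^2-2e<2$. For $\alpha>0.3$, Theorem 1(a) is also below $\alpha+2\alpha^2$.

## 5. Proof of Theorem 3

We construct an index $K\in[m+1]$ for which the set $A=\{i:p_i>\tau_K\}$ has $m-K+1$ elements. We also construct indices $K_i\in[m]$, depending only on $p_{-i}$, such that for every $i\in\mathcal H_0$:

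1. $E[\mathbf 1\{i\text{ rejected}\}/(R\vee1)\mid p_{-i}]\le x_{iK_i}$;
2. $K=K_i$ whenever $i\in A$;
3. $P(i\notin A\mid p_{-i})\le f_{iK_i}$.

For SD, take $K=R+1$ and $K_i$ as in §3. Then $A$ is the set of non-rejected hypotheses, and all three properties follow from the two cases there.

For SU, let $k$ range over $[m+1]$ and put
$$K=\max\{k:n(k)+1\ge k\},\quad K_i=\max\{k:n_i(k)+1\ge k\},\quad L_i=\max\{k:n_i(k)+2\ge k\}.$$
Maximality gives $n(K)=K-1$, so $A$ has the required size. Also $R\le K_i\le K\le L_i$. Hypothesis $i$ is rejected exactly when $p_i\le\tau_{K_i}$, and then $R=K_i$. This gives property 1.

If $p_i\le\tau_{L_i}$, then $K=L_i$ and $i\notin A$. Otherwise $n=n_i$ on $[L_i]$, so $K=K_i$ and $i\in A$. Since $\tau_{L_i}\le\tau_m$, properties 2 and 3 follow.

Now assume $B(\lambda)<\infty$, so that all $u_{ik}$ are finite. Let $Z_i=u_{iK}$ for $i\in A$, and $Z_i=\lambda_i$ otherwise. Then $Z_i\ge0$ and $\sum_iZ_i\le B(\lambda)$.

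Fix $i\in\mathcal H_0$, and write $x,f,u$ for $x_{iK_i},f_{iK_i},u_{iK_i}$. By properties 2 and 3,
$$E[Z_i\mid p_{-i}]=(1-y)u+y\lambda_i\quad\text{for some }y\in[0,f].$$
If $\lambda_i\ge x$, then $u=x$ and this is at least $x$. If $\lambda_i<x$, then $u>\lambda_i$ and it is at least $(1-f)u+f\lambda_i=x$. By property 1,
$$\mathrm{FDR}\le\sum_{i\in\mathcal H_0}EZ_i\le B(\lambda).\qquad∎$$

## 6. Proof of Theorem 2

**(a)** Let $\alpha=1/(2D)$. Fix integers $J\ge3$ and $L\ge1$, and put $k_j=D(j+1)$ for $j\le J$. Take independent variables $X_i$, one for each true null, as follows:

- one equals $1$ surely;
- one equals $2$ with probability $1/2$, and $\infty$ otherwise;
- for each $3\le j\le J$, there are $L$ that equal $j$ with probability $1/(2L)$, and $\infty$ otherwise.

Set $p_i=\tau_{k_j}$ if $X_i=j$, and $p_i=1$ if $X_i=\infty$. Add deterministic non-null p-values: $2D-1$ of them at $\tau_{k_1}$, and $D-1$ at $\tau_{k_j}$ for each $2\le j\le J$. The total number of hypotheses satisfies $m\ge k_J$.

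We have $M(k_j)=k_j-j$, so these $k_j$ agree with (1). Also $t_j=(j+1)/2=m\tau_{k_j}$, so the p-values are compound. By (2),
$$\mathrm{FDR}\ge\alpha\sum_{j=1}^J\frac{2j}{j+1}P(V=j).$$

Let $L\to\infty$. The increments $N_j-N_{j-1}$, for $3\le j\le J$, converge in total variation to independent $\mathrm{Poi}(1/2)$ variables. Extend this sequence of Poisson increments to all $j\ge3$, and let $W=\max\{j:N_j\ge j\}$ for the extended sequence. Almost surely $1\le W<\infty$. For $j\le J$, the event $W=j$ implies $V=j$. Letting $J\to\infty$ gives
$$\sup\mathrm{FDR}/\alpha\ \ge\ E\frac{2W}{W+1}=1+\sum_{j\ge2}\frac{j-1}{j+1}P(W=j).$$

The ballot theorem [8] says that i.i.d. nonnegative integer variables $\zeta_l$ with mean $\beta<1$ satisfy $P(\zeta_1+\dots+\zeta_l<l\text{ for all }l\ge1)=1-\beta$. So $P(W=j)=P(N_j=j)/2$ for $j\ge2$. With $\rho_r=e^{-r/2}(r/2)^r/r!$,
$$P(N_{r+2}=r+2)=\frac{\rho_r}2\Big(1+\frac r{2(r+1)}\Big)=\frac{3r+2}{4(r+1)}\rho_r.$$
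Therefore
$$E\frac{2W}{W+1}=1+\frac18\sum_{r\ge0}\Big(3-\frac7{r+3}\Big)\rho_r.$$

The identity $\sum_rr^rx^r/r!=1/(1-T(x))$ gives $\sum_r\rho_rz^r=1/(1-s)$ when $z=2se^{1/2-s}$ and $0\le s\le1/2$. Hence $\sum_r\rho_r=2$, and
$$\sum_{r\ge0}\frac{\rho_r}{r+3}=\int_0^1\frac{z^2\,dz}{1-s}=8\int_0^{1/2}s^2e^{3/2-3s}\,ds=\frac{16e^{3/2}-58}{27}.$$
Substituting gives $E[2W/(W+1)]=\frac{14}{27}(7-e^{3/2})=1.30579\ldots$

**(b)** Let $k=\lfloor1/\alpha\rfloor$ and $m=k+1$. Take $k-1$ non-null p-values equal to $0$, and two independent null p-values. The first equals $\tau_k$ with probability $\alpha k$, and the second equals $\tau_{k+1}$ with probability $\alpha$. Otherwise each equals $1$. These are compound p-values. Since $k+1>1/\alpha$,
$$\mathrm{FDR}(\mathrm{SD})=\alpha k\Big(\frac{1-\alpha}k+\frac{2\alpha}{k+1}\Big)=\alpha+\alpha^2\,\frac{k-1}{k+1}\ge\alpha+\alpha^2-2\alpha^3.$$

**(c)** Let $p_1=\tau_1$ with probability $\alpha$. Independently, let each other $p_i$ equal $\tau_2$ with probability $\alpha/(m-1)$. Otherwise each p-value equals $1$. These are compound p-values under the global null, and
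$$\mathrm{FDR}(\mathrm{SU})=\alpha+(1-\alpha)\,P\big(\mathrm{Bin}(m-1,\tfrac{\alpha}{m-1})\ge2\big).$$
Let $m\to\infty$. ∎

## References

1. T. B. Armstrong. False discovery rate adjustments for average significance level controlling tests. arXiv:2209.13686 (2022).
2. R. F. Barber and R. J. Samworth. False discovery rate control with compound p-values. *J. R. Stat. Soc. B* (2026), doi:10.1093/jrsssb/qkag116; arXiv:2507.21465.
3. S. Döhler, G. Durand and E. Roquain. Improving the Benjamini–Hochberg procedure for discrete tests. arXiv:1706.08250. Published as: New FDR bounds for discrete and heterogeneous tests, *Electron. J. Stat.* 12 (2018), 1867–1900.
4. B. Efron. Increasing properties of Pólya frequency functions. *Ann. Math. Statist.* 36 (1965), 272–279.
5. J. F. Heyse. A false discovery rate procedure for categorical data. In *Recent Advances in Biostatistics* (2011), 43–58.
6. W. Hoeffding. On the distribution of the number of successes in independent trials. *Ann. Math. Statist.* 27 (1956), 713–721.
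7. R. P. Stanley. *Enumerative Combinatorics*, Vol. 2. Cambridge University Press, 1999.
8. L. Takács. *Combinatorial Methods in the Theory of Stochastic Processes*. Wiley, 1967.
9. J. Zhu, R. F. Barber and N. Ignatiadis. A local false discovery rate framework for compound p-values. arXiv:2611.24555 (2026).
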